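\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\nume}{\mathrm{e}}

\title[Burr's conjecture]{Burr's conjecture: random graphs and trees without long directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burr conjectured in 1980 that every digraph with chromatic number at least $2k-2$ contains every oriented tree on $k$ vertices.
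We prove this for all orientations of almost all graphs, and determine the true asymptotic answer for them: if $np\to\infty$ and $p$ is bounded away from $1$, then a.a.s.\ every orientation of $G\sim G(n,p)$ contains every oriented tree on $(1-o(1))\chi(G)$ vertices.
This is twice what the conjecture predicts, and it is best possible.

For arbitrary digraphs, we show that chromatic number $(2+o(1))k$ forces every oriented tree on $k$ vertices whose directed paths have length $o(k/\log^2k)$.
The constant $2$ is optimal, and the result covers almost every orientation of every tree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The chromatic number $\chi(D)$ of a digraph $D$ is that of its underlying graph.
For an oriented tree $T$, let $u(T)$ be the least integer such that every digraph $D$ with $\chi(D)\geq u(T)$ contains a copy of $T$.
All graphs and digraphs here are finite and loopless, and copies need not be induced.
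Burr~\cite{Burr} proposed the following.

\begin{conjecture}\label{conj:Burr}
Every oriented tree $T$ on $k\geq2$ vertices satisfies $u(T)\leq2k-2$.
\end{conjecture}

The bound cannot be lowered, because a regular tournament on $2k-3$ vertices has no out-star on $k$ vertices.
The restriction of Conjecture~\ref{conj:Burr} to tournaments is Sumner's conjecture, which K\"uhn, Mycroft and Osthus~\cite{KMO} proved for large $k$.
In general, Burr's bound $u(T)\leq(k-1)^2$ was roughly halved by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT}, and then reduced to $O(k^{3/2})$ by Bessy, Gon\c{c}alves and Reinald~\cite{BGR} and to $O(k\log k)$ by Fan, Lu and Chen~\cite{FLC}.
Better bounds are known for special trees, such as antidirected trees and paths with few blocks (see~\cite{AHLRT,BGR,SSW} and the survey~\cite{Stein}).

\subsection{Orientations of random graphs}

For a graph $G$, let $t(G)$ be the largest $k$ such that every orientation of $G$ contains every oriented tree on $k$ vertices.
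Conjecture~\ref{conj:Burr} says that $t(G)\geq\lfloor\chi(G)/2\rfloor+1$ for all $G$.
On the other hand, $t(G)\leq\chi(G)$: if we colour $G$ optimally and direct each edge towards its larger colour, then no directed path has more than $\chi(G)$ vertices.

Naia~\cite{Naia} proved that $t(G)\geq\lfloor\chi(G)/\log_2n\rfloor$ for graphs on $n$ vertices.
Answering a question of Buci\'c, Letzter and Sudakov~\cite{BLS}, it was recently shown in~\cite{Ramsey} that an $n$-vertex digraph which omits some oriented tree on $k$ vertices has an independent set of size $\Omega(n/k)$.
For the binomial random graph $G\sim G(n,p)$, this gives $t(G)=\Omega(\chi(G))$ asymptotically almost surely (a.a.s.).
Because of regular tournaments, no general bound of this kind can give more than $(1/2+o(1))\chi(G)$.
Our first result shows that the upper bound $\chi(G)$ is the right answer.

\begin{theorem}\label{thm:random}
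For every $\eps\in(0,1)$ there exists $d_0$ such that, if $d_0/n\leq p=p(n)\leq1-\eps$, then a.a.s.\ $G\sim G(n,p)$ satisfies
\[(1-\eps)\chi(G)\leq t(G)\leq\chi(G).\]
\end{theorem}

In particular, Conjecture~\ref{conj:Burr} holds a.a.s.\ for all orientations of $G(n,p)$ once $np$ is large enough and $p$ is bounded away from $1$.
The case $p=1/2$ settles it for almost all graphs, and shows that these have $t(G)=(1+o(1))n/(2\log_2n)$.

\subsection{Arbitrary digraphs}

The same tools give the conjectured constant in every digraph, provided that the tree has no very long directed path.
There is no condition on the degrees of the tree or on the order of the digraph.

\begin{theorem}\label{thm:trees}
For every $\eps>0$ there exists $C$ such that the following holds.
If $T$ is an oriented tree on $k\geq2$ vertices whose longest directed path has $r$ arcs, then
\[u(T)\leq(2+\eps)k+Cr\log^2k.\]
\end{theorem}

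Thus $u(T)\leq(2+o(1))k$ whenever $r=o(k/\log^2k)$, and out-stars show that the constant $2$ is optimal.
A tree on $k$ vertices has fewer than $k^2/2$ paths with $j\geq1$ arcs, and in a uniformly random orientation each of them is directed with probability $2^{1-j}$.
Hence, for \emph{every} tree on $k$ vertices, all but at most a proportion $1/k$ of its orientations have $r\leq3\log_2k$, and so satisfy Conjecture~\ref{conj:Burr} asymptotically.

We do not prove Conjecture~\ref{conj:Burr} in full, nor its asymptotic form for all trees.
We do, however, reduce the latter to trees with very few leaves.

\begin{proposition}\label{prop:reduction}
For every $\eps>0$ there exists $C$ such that every oriented tree $T$ on $k\geq2$ vertices has a subtree $T^*$ with at most $C\log k$ leaves and
\[u(T)\leq u(T^*)+(2+\eps)(k-|V(T^*)|).\]
\end{proposition}

In considering all orientations of a random graph, we follow the work of Espuny D\'iaz, Gir\~ao, Granet and Kronenberg~\cite{EGGK} on Seymour's second neighbourhood conjecture in $G(n,p)$.
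They rank the vertices of an arbitrary orientation by outdegree.
Either the ranking produces expansion, or nearly all arcs respect it, and then the edge distribution of the random graph finishes the proof.
We use a similar alternative.
A vertex of large outdegree can always extend a partial copy of a tree.
We rank the other vertices by a damped version of their indegree, so that arcs almost respect the ranking and every narrow band of ranks has bounded degrees.
This yields a cover of any digraph which omits $T$ by sets spanning few edges, and in $G(n,p)$ such sets are small.
The plan of dismantling a tree by removing many leaves or one path at a time comes from~\cite{AHLRT,BGR}, and absorbing sets were applied to Burr's conjecture in~\cite{FLC}.

\section{Proofs}

Logarithms are natural unless a base is shown, and $[n]\coloneqq\{1,\ldots,n\}$.
The arc $uv$ is directed from $u$ to $v$, and $N^+(v)$ is the outneighbourhood of $v$.
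Deleting one arc from each pair of opposite arcs does not change the chromatic number, so we only consider oriented graphs.
We say that $D$ is \emph{$T$-free} if it contains no copy of $T$.
A leaf of $T$ is an \emph{out-leaf} if its arc points towards it, and an \emph{in-leaf} otherwise.
A \emph{pendant path} of $T$ is a path $y_0\cdots y_m$ with $m\geq1$ such that $y_0$ is a leaf and $y_1,\ldots,y_{m-1}$ have degree $2$ in $T$.
The \emph{blocks} of an oriented path are its maximal directed subpaths.

A vertex set is \emph{$t$-degenerate} if each of its non-empty subsets induces a graph with minimum degree at most $t$.
Such a set $S$ is $(t+1)$-colourable and spans at most $t|S|$ edges.
A set which induces maximum outdegree at most $t$ is $2t$-degenerate.
We call a set \emph{$(a,t)$-sparse} if it is the union of at most $a$ sets whose degeneracies add up to at most $t$.
The two parameters add when we take unions, and
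\begin{equation}\label{eq:sparse}
\text{every $(a,t)$-sparse set induces chromatic number at most $a+t$.}
\end{equation}

\subsection{Removing leaves}

We need Chernoff's bound (see, e.g.,~\cite[Section~2.1]{JLR}) and the Lov\'asz local lemma (see, e.g.,~\cite[Corollary~5.1.2]{AS}).

\begin{lemma}\label{lem:Chernoff}
Let $Z$ be a sum of independent $\{0,1\}$-valued random variables, and let $0<s\leq\mu$.
If $\mathbb{E}[Z]\geq\mu$, then $\mathbb{P}[Z\leq\mu-s]\leq\nume^{-s^2/(3\mu)}$.
If $\mathbb{E}[Z]\leq\mu$, then $\mathbb{P}[Z\geq\mu+s]\leq\nume^{-s^2/(3\mu)}$.
\end{lemma}

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each of which has probability at most $\pi$ and is mutually independent of all but at most $b$ of the others.
If $\nume\pi(b+1)\leq1$, then with positive probability none of them occurs.
\end{lemma}

For $\ell=1$, the next lemma gives an absorbing set with chromatic number $O(\log k)$.
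This already implies a bound of the order obtained in~\cite{FLC}, and we do not claim that case as new.
What matters here is that the logarithm is paid only once and that the coefficient of $\ell$ is close to $2$.

\begin{lemma}\label{lem:absorb}
For every $\eps\in(0,1]$ there exists $C$ such that the following holds for all integers $k\geq2$ and $\ell\geq1$.
Every oriented graph $H$ with maximum outdegree less than $k$ has a $(C,(2+\eps)\ell+C\log k)$-sparse set $S$ such that each vertex outside $S$ has at least $\ell$ outneighbours in $S$.
\end{lemma}

\begin{proof}
Let $\gamma\coloneqq\eps/5$, $M\coloneqq\lceil1/\gamma\rceil+1$, $\Delta\coloneqq(2k)^M$ and
\[m\coloneqq\left\lceil\frac{\ell}{M-1}+120\gamma^{-2}\log\Delta\right\rceil.\]
We first rank the vertices, using the index of Katz~\cite{Katz}.

\begin{claim}\label{claim:rank}
There is a function $h\colon V(H)\to\mathbb{Z}$ with the following properties:
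\begin{enumerate}[label=$(\mathrm{\alph*})$]
    \item\label{rank1} Every arc $uv$ satisfies $h(v)\geq h(u)-1$.
    \item\label{rank2} Every vertex $v$ has at most $\Delta$ inneighbours $u$ with $h(u)\geq h(v)-M+2$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Give each directed walk of length $i\geq0$ the weight $(2k)^{-i}$, and let $w(v)$ be the total weight of the walks ending at $v$.
This is finite, since there are at most $|V(H)|k^i$ walks of length $i$, and
\[w(v)=1+\frac1{2k}\sum_{u\,:\,uv\in E(H)}w(u).\]
Let $h(v)\coloneqq\lfloor\log_{2k}w(v)\rfloor$.
For every arc $uv$ we have $w(v)\geq w(u)/(2k)$, which gives~\ref{rank1}.
Every inneighbour $u$ counted in~\ref{rank2} has $w(u)>(2k)^{1-M}w(v)$, while the values of $w$ on all inneighbours of $v$ add up to less than $2kw(v)$.
This gives~\ref{rank2}.
\end{claimproof}

Where degrees are bounded, we can round a fractional solution, in the spirit of the fractional kernels of Aharoni and Holzman~\cite{AH}.

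\begin{claim}\label{claim:round}
Let $U\subseteq V(H)$ be such that all in- and outdegrees in $H[U]$ are at most $\Delta$, and let $g\colon U\to\mathbb{Z}_{\geq0}$.
Then there is a set $Y\subseteq U$ for which $Z_v\coloneqq g(v)+|N^+(v)\cap Y|$ satisfies $Z_v\geq m$ for all $v\in U\setminus Y$ and $Z_v\leq(1+\gamma)m$ for all $v\in Y$.
\end{claim}

\begin{claimproof}
Let $\mu\coloneqq(1+\gamma/2)m$.
For $x\in[0,1]^U$, write $\rho_v(x)\coloneqq g(v)+\sum_{u\in N^+(v)\cap U}x_u$.
Consider the map which replaces every coordinate $x_v$ by the point of $[0,1]$ nearest to $x_v+\mu-\rho_v(x)$.
It is continuous, so by Brouwer's theorem it has a fixed point $x$.
At this point, $\rho_v(x)\geq\mu$ whenever $x_v<1$, and $\rho_v(x)\leq\mu$ whenever $x_v>0$.

Put each $v\in U$ into $Y$ independently with probability $x_v$, so that $\mathbb{E}[Z_v]=\rho_v(x)$.
Call $v$ \emph{bad} if $x_v<1$ and $Z_v<m$, or if $x_v>0$ and $Z_v>(1+\gamma)m$.
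By Lemma~\ref{lem:Chernoff} with $s=\gamma m/2$ (regarding $g(v)$ as a sum of constant variables), $v$ is bad with probability at most $2\nume^{-\gamma^2m/24}\leq2\Delta^{-5}$.
This event depends only on the choices made in $N^+(v)\cap U$, so it is mutually independent of all but at most $\Delta(\Delta-1)$ of the others.
By Lemma~\ref{lem:LLL}, some outcome of positive probability has no bad vertex.
In it, all $v\in Y$ have $x_v>0$ and all $v\in U\setminus Y$ have $x_v<1$, so $Y$ is as required.
\end{claimproof}

We now choose disjoint sets $S_1,\ldots,S_M$ in turn.
Given $i\in[M]$, let $W_i$ consist of the vertices $v\notin S_1\cup\dots\cup S_{i-1}$ with $h(v)\not\equiv i\pmod M$.
The integers congruent to $i$ cut the remaining integers into intervals of $M-1$ consecutive values, and this partitions $W_i$ into \emph{bands} according to the value of $h$.
By Claim~\ref{claim:rank}~\ref{rank2}, each band induces in- and outdegrees at most $\Delta$.
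By Claim~\ref{claim:rank}~\ref{rank1}, any arc between two different bands is directed towards the higher one.

Apply Claim~\ref{claim:round} to the bands from highest to lowest, each time letting $g(v)$ be the number of outneighbours of $v$ among the vertices chosen in higher bands.
Let $S_i$ be the set of all chosen vertices.
Every vertex of $W_i\setminus S_i$ has at least $m$ outneighbours in $S_i$.
Every vertex of $S_i$ has at most $(1+\gamma)m$ outneighbours in $S_i$, so $S_i$ is $2(1+\gamma)m$-degenerate.

Let $S\coloneqq S_1\cup\dots\cup S_M$.
A vertex outside $S$ belongs to $W_i$ for $M-1$ values of $i$, so it has at least $(M-1)m\geq\ell$ outneighbours in $S$.
Finally, the degeneracies of the $M$ sets $S_i$ add up to at most
\[2(1+\gamma)Mm\leq2(1+\gamma)^2\ell+O_\eps(\log k)\leq(2+\eps)\ell+O_\eps(\log k).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:leaves}
Let $\eps$ and $C$ be as in Lemma~\ref{lem:absorb}.
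Let $T$ be an oriented tree on at most $k$ vertices, and obtain $T'$ from $T$ by deleting $\ell\geq1$ out-leaves, or by deleting $\ell\geq1$ in-leaves.
Then every $T$-free oriented graph $D$ has a $(C,(2+\eps)\ell+C\log k)$-sparse set $S$ such that $D-S$ is $T'$-free.
\end{lemma}

\begin{proof}
By reversing all arcs if necessary, we may assume that out-leaves were deleted.
Let $H$ be the subgraph of $D$ induced by the vertices of outdegree less than $k$, and take $S\subseteq V(H)$ from Lemma~\ref{lem:absorb}.
Suppose that $D-S$ contains a copy of $T'$.
We first add the missing leaves whose neighbour lies in $H$.
Each such neighbour has at least $\ell$ outneighbours in $S$, so these leaves can be placed greedily in $S$.
The neighbour of any other missing leaf has at least $k$ outneighbours in $D$, so these leaves can be placed greedily too.
Thus $D$ contains $T$, a contradiction.
\end{proof}

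\subsection{Removing paths}

Applying Lemma~\ref{lem:leaves} to a path one arc at a time would cost a logarithm for each arc.
To avoid this, we deal with a whole block at once.
The point is that a vertex which can serve as the last vertex of a block is useful to its neighbours in both directions, because the next block is directed the other way.
The following lemma, a relative of the Gallai--Hasse--Roy--Vitaver theorem, exploits this.

Let $D$ be an oriented graph whose vertex set is partitioned into $A$ and $B$, and let $S\subseteq V(D)$.
We say that $x\in S$ is \emph{$j$-reachable} if $D[S]$ contains a directed path ending at $x$ which either starts in $A$ and has $j$ arcs, or starts in $B$ and has $j-1$ arcs.

\begin{lemma}\label{lem:block}
Let $r\geq1$, and assume that $B=\varnothing$ if $r=1$.
Then there is an $(r,r)$-sparse set $S\subseteq V(D)$ such that every vertex outside $S$ has an $(r-1)$-reachable inneighbour or an $r$-reachable outneighbour in $S$.
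\end{lemma}

\begin{proof}
We build $S$ by a depth-first search against the direction of the arcs.
At any moment, $S$ is the set of vertices which have been pushed onto the stack so far, and those which have also been popped are called \emph{finished}.
A vertex is \emph{available} if it lies outside $S$ and does not satisfy the conclusion of the lemma for the current set $S$.
Since $S$ only grows, a vertex which is not available never becomes available again.

Whenever the stack is empty, we push any available vertex, and we stop if there is none.
Otherwise, we let $v$ be the top vertex and apply the first possible rule below.
\begin{enumerate}[label=(R\arabic*)]
    \item\label{R1} If $v$ has an available inneighbour in $A$, push one.
    \item\label{R2} If $v\in A$ and $v$ has no finished inneighbour in $A$, pop $v$ and call it \emph{initial}.
    \item\label{R3} If $v$ has an available inneighbour in $B$, push one.
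    \item\label{R4} Pop $v$.
\end{enumerate}
The process ends with no available vertex, so it remains to show that $S$ is $(r,r)$-sparse.

The stack always forms a directed path from top to bottom.
If a vertex is ever pushed directly above $v$, then $v$ is not initial.
Indeed, if it is pushed by~\ref{R1}, then it is a finished inneighbour in $A$ by the time $v$ is on top again.
If it is pushed by~\ref{R3}, then the condition in~\ref{R2} has already failed.

When $v$ is popped, we give it a \emph{level} $\lambda(v)$.
If $v$ is initial, we set $\lambda(v)\coloneqq0$.
Otherwise, $\lambda(v)$ is the least positive integer exceeding the levels of all inneighbours of $v$ which are finished at that time.

\begin{claim}\label{claim:reach}
The following hold for every $j\geq1$:
\begin{enumerate}[label=$(\mathrm{\alph*})$]
    \item\label{reach1} If $\lambda(v)\geq j$, then $v$ is $j$-reachable by a path whose other vertices finished before $v$.
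    \item\label{reach2} If $x$ is on the stack with at least $j$ vertices above it, then $x$ is $j$-reachable in the current set $S$.
\end{enumerate}
\end{claim}

\begin{claimproof}
We prove~\ref{reach1} by induction on $j$.
For $j=1$, the vertex $v$ is not initial, so it lies in $B$ or has an inneighbour in $A$ which finished earlier.
For $j\geq2$, some inneighbour of $v$ with level $\lambda(v)-1\geq j-1$ finished earlier, and we append $v$ to its path.

For~\ref{reach2}, let $y$ and $y'$ be the vertices $j$ and $j-1$ places above $x$, respectively.
If $y\in A$ we follow the stack from $y$ to $x$, and if $y'\in B$ we follow it from $y'$ to $x$.
Otherwise, $y'\in A$ and $y$ was pushed by~\ref{R3}, so $y'$ has a finished inneighbour in $A$.
We start at this inneighbour and then follow the stack from $y'$ to $x$.
\end{claimproof}

\begin{claim}\label{claim:levels}
Adjacent vertices of $S$ have different levels.
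\end{claim}

\begin{claimproof}
Let $uv$ be an arc of $D[S]$ with $\lambda(u)=\lambda(v)$, and consider the moment when $v$ is popped.
If the common level is $0$, then both vertices are initial, and in particular $u\in A$.
Since~\ref{R2} is applied to $v$, the vertex $u$ is neither available nor finished.
If the common level is positive, then~\ref{R4} is applied to $v$, so $u$ is not available, and it is not finished because $\lambda(u)=\lambda(v)$.
As $u$ belongs to the final set $S$, in both cases $u$ is on the stack below $v$.
Each vertex below $v$ is not initial, and so it receives a larger level than the vertex directly above it.
Hence $\lambda(u)>\lambda(v)$, a contradiction.
\end{claimproof}

By Claim~\ref{claim:levels}, the vertices with levels $0,\ldots,r-2$ form $r-1$ independent sets.
Let $U\coloneqq\{v\in S:\lambda(v)\geq r-1\}$.
It suffices to show that each $w\in U$ has at most $r$ neighbours in $U$ which were pushed before it, as then $U$ is $r$-degenerate.
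Let $x$ be such a neighbour, and consider the moment just before $w$ is pushed, when $w$ is still available.
Note that, if $r=1$, then all vertices of $S$ lie in $A$ and are therefore $(r-1)$-reachable.

Suppose first that $x$ is finished.
By Claim~\ref{claim:reach}~\ref{reach1} it is $(r-1)$-reachable, so the arc between the two vertices must be $wx$.
Thus $x$ was popped while it had the available inneighbour $w$, which forces $x$ to be initial and $w\in B$.
But then $r-1\leq\lambda(x)=0$, so $B=\varnothing$, a contradiction.

Hence $x$ is on the stack.
If there were at least $r$ vertices above it, then by Claim~\ref{claim:reach}~\ref{reach2} it would be both $(r-1)$-reachable and $r$-reachable, and $w$ would not be available.
So $x$ is one of the top $r$ vertices of the stack, as required.
\end{proof}

Part~\ref{path1} of the next lemma handles a pendant path up to the first arc of its last block, and part~\ref{path2} handles a directed path.
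The proof of~\ref{path2} adapts a construction of Bessy, Gon\c{c}alves and Reinald~\cite{BGR}; our change is to carry it out among the vertices of small outdegree.

\begin{lemma}\label{lem:paths}
Let $T$ be an oriented tree on at most $k$ vertices with a pendant path $P=y_0\cdots y_m$, and let $D$ be a $T$-free oriented graph.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
    \item\label{path1} If the last block of $P$ is $y_q\cdots y_m$, then there is a $(q+O(1),q+O(\log k))$-sparse set $S$ such that $D-S$ is $(T-\{y_0,\ldots,y_q\})$-free. The implied constants are absolute.
    \item\label{path2} If $P$ is directed, then there is an $(m+1,2k)$-sparse set $S$ such that $D-S$ is $(T-\{y_0,\ldots,y_{m-1}\})$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{path1}, call $v\notin S$ \emph{$j$-good for $S$} if $D$ contains a copy of $y_0\cdots y_j$ which maps $y_j$ to $v$ and all other vertices into $S$.
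We show by induction that, whenever a block of $P$ begins at $y_j$, there is a $(j,j)$-sparse set $S$ for which every vertex outside $S$ is $j$-good or $(j+1)$-good.
For $j=0$ we take $S=\varnothing$.

Suppose that we have such a set $S$, and that $y_j\cdots y_{j+r}$ is a block other than the last.
By reversing all arcs of $D$ and $T$ if necessary, we may assume that this block is directed from $y_j$ to $y_{j+r}$.
The next arc of $P$ is then $y_{j+r+1}y_{j+r}$.
Let $B$ be the set of $(j+1)$-good vertices, and let $A\coloneqq V(D)\setminus(S\cup B)$.
If $r\geq2$, apply Lemma~\ref{lem:block} to $D[A\cup B]$.
If $r=1$, then the vertices of $B$ are already $(j+r)$-good, and we apply Lemma~\ref{lem:block} to $D[A]$ with the second class empty.
Let $S'$ be the resulting set.

If $x\in S'$ is $i$-reachable with $i\leq r$, then its path in $S'$ extends through $S$ to a copy of $y_0\cdots y_{j+i}$ which ends at $x$.
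Therefore, a vertex outside $S\cup S'$ with an $(r-1)$-reachable inneighbour is $(j+r)$-good for $S\cup S'$, and one with an $r$-reachable outneighbour is $(j+r+1)$-good for $S\cup S'$.
This completes the induction.

Now take the set $S$ obtained for $j=q$, and assume by symmetry that $y_{q+1}y_q$ is an arc.
Let $A$ be the set of vertices outside $S$ which are not $(q+1)$-good, so they are all $q$-good.
Apply Lemma~\ref{lem:absorb}, with $\eps=\ell=1$, to the subgraph induced by those vertices of $A$ which have fewer than $k$ outneighbours in $A$.
This gives an $(O(1),O(\log k))$-sparse set $S''\subseteq A$.
Suppose that $D-(S\cup S'')$ contains a copy of $T-\{y_0,\ldots,y_q\}$, and let $v$ be the image of $y_{q+1}$.
If $v$ is $(q+1)$-good, then the copy extends to $T$ through $S$.
Otherwise, $v$ has an outneighbour in $S''$ or at least $k$ outneighbours in $A$.
Either way, it has an outneighbour in $A$ which is not used by the copy.
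This outneighbour is $q$-good, so again the copy extends to $T$.
Hence $S\cup S''$ is as required.

For~\ref{path2}, assume by symmetry that $P$ is directed from $y_m$ to $y_0$.
We define sets $I_j\subseteq X_j\subseteq R_j$ for $j=0,\ldots,m$, starting from $R_0\coloneqq V(D)$.
Among the sets which induce an acyclic subgraph and consist of vertices of $R_j$ with fewer than $k$ outneighbours in $R_j$, let $X_j$ be a maximal one, subject to containing $X_{j-1}\setminus I_{j-1}$ if $j\geq1$.
Let $I_j$ be the set of sinks of $D[X_j]$, and let $R_{j+1}\coloneqq R_j\setminus I_j$.
By the maximality of $X_j$,
\begin{equation}\label{eq:maximal}
\text{every $v\in R_j\setminus I_j$ has at least $k$ outneighbours in $R_j$ or an outneighbour in $X_j$.}
\end{equation}

Every $v\in I_j$ with $j\geq1$ has an outneighbour in $I_{j-1}$.
Indeed, $v$ has fewer than $k$ outneighbours in $R_j$, so this is clear if it has at least $k$ outneighbours in $R_{j-1}$.
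If not, then by~\eqref{eq:maximal} it has an outneighbour in $X_{j-1}$.
As $v$ is a sink of $D[X_j]$, this outneighbour lies in $X_{j-1}\setminus X_j=I_{j-1}$.

Let $S\coloneqq I_0\cup\dots\cup I_{m-1}\cup X_m$.
The sets $I_j$ are independent and $D[X_m]$ has maximum outdegree less than $k$, so $S$ is $(m+1,2k)$-sparse.
Every vertex of $X_m$ starts a directed path in $D[S]$ with at least $m$ arcs: go to a sink of $D[X_m]$, and then through $I_{m-1},\ldots,I_0$.
Suppose that $D-S$ contains a copy of $T-\{y_0,\ldots,y_{m-1}\}$.
We grow a directed path from the image of $y_m$, stopping as soon as it has $m$ arcs.
While its end lies outside $S$, by~\eqref{eq:maximal} we can move to an unused vertex of $R_m$.
If we ever enter $S$, then we do so in $X_m$, and we finish the path inside $S$.
This gives a copy of $T$, a contradiction.
\end{proof}

In the remaining proofs we dismantle a tree $T$ in the following way, for a suitable integer $L\geq1$.
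While the current tree has more than $2L$ leaves, we delete all its out-leaves or all its in-leaves, whichever are more numerous.
Each of these \emph{leaf steps} deletes at least $L$ vertices, and they end with a subtree $T^*$ which has at most $2L$ leaves.
After that, while the current tree is not a path, we take a pendant path $y_0\cdots y_m$ such that $y_m$ has degree at least $3$, and delete $y_0,\ldots,y_{m-1}$.
This lowers the number of leaves by one.
When the tree is a path, we delete all but one of its vertices in the same way.
Thus at most $2L$ such \emph{path steps} reduce $T^*$ to a single vertex.
Note that only the empty digraph omits the one-vertex tree.

\subsection{Orientations of random graphs}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We only need to prove the lower bound.
Let $\gamma\coloneqq\eps/10$, $d\coloneqq np$, $\theta\coloneqq-\log(1-p)$ and $\alpha\coloneqq2\theta^{-1}\log d$.
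Throughout, $d_0$ is sufficiently large in terms of $\eps$.
Since $p\leq\theta\leq p/\eps$, we have
\begin{equation}\label{eq:alpha}
\frac{2\eps\log d}{p}\leq\alpha\leq\frac{2\log d}{p}.
\end{equation}
In particular, $\alpha\geq2\eps\log n$.
We use the fact that a.a.s.\ $\chi(G)\leq(1+\gamma)n/\alpha$.
This is due to Bollob\'as~\cite{Bollobas} for constant $p$ and to \L{}uczak~\cite{Luczak} for $p\to0$ with $np\geq d_0$; our range follows by passing to subsequences and using monotonicity in $p$.
The only other property of $G$ which we need is the following.

\begin{claim}\label{claim:edges}
There exists $\delta=\delta(\eps)>0$ such that a.a.s.\ every set of $s\geq(1+\gamma)\alpha$ vertices spans more than $\delta ps^2$ edges of $G$.
\end{claim}

\begin{claimproof}
Let $z\coloneqq\gamma\eps/8$ and $\delta\coloneqq\gamma/(16\log(1/z))$.
Then $1-p+pz\leq\nume^{-\theta+pz/\eps}\leq\nume^{-(1-\gamma/8)\theta}$.
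Fix a set $S$ of $s\geq(1+\gamma)\alpha$ vertices, and let $e(S)$ be the number of edges it spans.
Markov's inequality applied to $z^{e(S)}$ shows that, for large $n$,
\[\mathbb{P}[e(S)\leq\delta ps^2]\leq z^{-\delta ps^2}(1-p+pz)^{s(s-1)/2}\leq\nume^{-(1-\gamma/3)\theta s^2/2}\leq d^{-(1+\gamma/3)s},\]
where the last step uses $\theta s/2\geq(1+\gamma)\log d$.
By~\eqref{eq:alpha}, there are at most $(\nume n/\alpha)^s\leq d^s$ choices for $S$.
So the claim fails with probability at most $\sum_{s\geq\alpha}d^{-\gamma s/3}=o(1)$.
\end{claimproof}

Fix a graph $G$ with both properties.
A $t$-degenerate set of $s$ vertices spans at most $ts$ edges, so by Claim~\ref{claim:edges} it has $s\leq(1+\gamma)\alpha+t/(\delta p)$.
Consequently,
\begin{equation}\label{eq:size}
\text{every $(a,t)$-sparse set has at most $a(1+\gamma)\alpha+t/(\delta p)$ vertices.}
\end{equation}
Let $k\coloneqq\lceil(1-\eps)(1+\gamma)n/\alpha\rceil$, so that $k\geq(1-\eps)\chi(G)$.
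By~\eqref{eq:alpha}, $k$ is large when $d_0$ is large, and we have $k\leq d$ and $k\alpha\leq(1-8\gamma)n$.

Suppose that some orientation $D$ of $G$ is $T$-free, where $T$ is an oriented tree on $k$ vertices.
Dismantle $T$ with a parameter $L$ to be chosen below.
At each step we delete a set from the current digraph so that what remains omits the new tree.
There are at most $k/L$ leaf steps, and for these we use Lemma~\ref{lem:leaves} with $1$ in place of $\eps$.
The union of the deleted sets is $(O(k/L),3k+O((k/L)\log k))$-sparse.
For a path step with $m$ arcs, we use Lemma~\ref{lem:paths}~\ref{path1}, and then apply Lemma~\ref{lem:paths}~\ref{path2} to the directed path which is left, if it has any arcs.
This deletes an $(m+O(1),O(k))$-sparse set.
At the end no vertex remains, so $V(G)$ is
\[\bigl(k+O(k/L+L),\;O(Lk+(k/L)\log k)\bigr)\text{-sparse},\]
where all implied constants are absolute.
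By~\eqref{eq:size}, \eqref{eq:alpha} and the bound $k\leq d$, it follows that
\[\frac{n}{k\alpha}\leq1+\gamma+O\left(\frac1L+\frac Lk+\frac1{\delta\eps}\left(\frac{L}{\log d}+\frac1L\right)\right).\]
Choosing first $L$ and then $d_0$ large enough in terms of $\eps$, the right-hand side is at most $1+2\gamma$.
This contradicts $k\alpha\leq(1-8\gamma)n$, so $t(G)\geq k$.
\end{proof}

\subsection{Arbitrary digraphs}

For the last two proofs we measure sparse sets by~\eqref{eq:sparse} instead of~\eqref{eq:size}.
We may assume that $\eps\leq1$.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $C_0$ be the constant given by Lemma~\ref{lem:leaves} for $\eps/2$.
Dismantle $T$ with $L\coloneqq\lceil2C_0(1+\log k)/\eps\rceil$, and let $T^*$ be the tree left after the leaf steps.
It has at most $2L=O_\eps(\log k)$ leaves.

Let $D$ be a $T$-free oriented graph, and apply Lemma~\ref{lem:leaves} once for each leaf step.
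By~\eqref{eq:sparse}, a step which deletes $\ell\geq L$ leaves removes a set with chromatic number at most
\[C_0+(2+\eps/2)\ell+C_0\log k\leq(2+\eps)\ell.\]
The remaining digraph is $T^*$-free, so it has chromatic number less than $u(T^*)$.
Hence $\chi(D)<u(T^*)+(2+\eps)(k-|V(T^*)|)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take $T^*$ from Proposition~\ref{prop:reduction}, and let $D$ be a $T^*$-free oriented graph.
We can reduce $T^*$ to a single vertex by $O_\eps(\log k)$ path steps.
For a step with $m$ arcs, we first apply Lemma~\ref{lem:paths}~\ref{path1}, which by~\eqref{eq:sparse} removes a set with chromatic number at most $2m+O(\log k)$.
What is left of the path is directed and has fewer than $r$ arcs.
We delete its vertices one at a time using Lemma~\ref{lem:leaves} with $\ell=1$, and each application removes a set with chromatic number $O(\log k)$.
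At the end no vertex of $D$ remains, so
\[\chi(D)\leq2(|V(T^*)|-1)+O_\eps(r\log^2k).\]
Thus $u(T^*)\leq2|V(T^*)|+O_\eps(r\log^2k)$, and the theorem follows from Proposition~\ref{prop:reduction}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:random} determines $t(G(n,p))$ asymptotically when $np\to\infty$ and $p$ is bounded away from $1$.
Some upper bound on $p$ is necessary, since $t(K_n)=\lfloor n/2\rfloor+1$ for large $n$ by~\cite{KMO}.
It is natural to ask where the behaviour changes.

\begin{question}
For which functions $p=1-o(1)$ does $G\sim G(n,p)$ a.a.s.\ satisfy $t(G)=(1-o(1))\chi(G)$?
\end{question}

Theorem~\ref{thm:trees} falls short of the asymptotic form of Conjecture~\ref{conj:Burr} at exactly one point, namely the last block of a pendant path.
There is no change of direction to exploit at the end of this block, and Lemma~\ref{lem:paths}~\ref{path2} pays for it with a set of degeneracy up to $2k$.
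Such a set is negligible in a random graph, but not in general.
By the proof of Theorem~\ref{thm:trees}, a positive answer to the next question would give $u(T)\leq(2+o(1))k$ for all oriented trees.

\begin{question}
For every $\eps>0$, is there a constant $C$ such that the set $S$ in Lemma~\ref{lem:paths}~\ref{path2} can be chosen with chromatic number at most $(2+\eps)m+C\log k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHLRT}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed and S.~Thomass\'e, Oriented trees in digraphs. \emph{Discrete Math.} 313 (2013), 967--974.

\bibitem{AH}
R.~Aharoni and R.~Holzman, Fractional kernels in digraphs. \emph{J. Combin. Theory Ser. B} 73 (1998), 1--6.

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The probabilistic method}. Wiley, 4th ed. (2016).

\bibitem{BGR}
S.~Bessy, D.~Gon\c{c}alves and A.~Reinald, Oriented trees in $O(k\sqrt{k})$-chromatic digraphs, a subquadratic bound for Burr's conjecture. arXiv:2402.19351.

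\bibitem{Bollobas}
B.~Bollob\'as, The chromatic number of random graphs. \emph{Combinatorica} 8 (1988), 49--55.

\bibitem{BLS}
M.~Buci\'c, S.~Letzter and B.~Sudakov, Directed Ramsey number for trees. \emph{J. Combin. Theory Ser. B} 137 (2019), 145--177.

\bibitem{Burr}
S.~A. Burr, Subtrees of directed graphs and hypergraphs. \emph{Congr. Numer.} 28 (1980), 227--239.

\bibitem{EGGK}
A.~Espuny D\'iaz, A.~Gir\~ao, B.~Granet and G.~Kronenberg, Seymour's second neighbourhood conjecture: random graphs and reductions. \emph{Random Structures Algorithms} 66 (2025).

\bibitem{FLC}
L.~Fan, J.~Lu and Y.~Chen, A near-linear upper bound for Burr's conjecture. arXiv:2609.18175 (2026).

\bibitem{JLR}
S.~Janson, T.~\L{}uczak and A.~Ruci\'nski, \emph{Random graphs}. Wiley (2000).

\bibitem{Katz}
L.~Katz, A new status index derived from sociometric analysis. \emph{Psychometrika} 18 (1953), 39--43.

\bibitem{KMO}
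D.~K\"uhn, R.~Mycroft and D.~Osthus, A proof of Sumner's universal tournament conjecture for large tournaments. \emph{Proc. Lond. Math. Soc.} 102 (2011), 731--766.

\bibitem{Luczak}
T.~\L{}uczak, The chromatic number of random graphs. \emph{Combinatorica} 11 (1991), 45--54.

\bibitem{Ramsey}
\emph{Multicolour oriented and directed Ramsey numbers of oriented trees}. Preprint, arXiv:2612.24614 (2026).

\bibitem{Naia}
T.~Naia, Trees contained in every orientation of a graph. \emph{Electron. J. Combin.} 29 (2022).

\bibitem{SSW}
G.~Santos, M.~Stein and E.~Williams, Are trees really just butterflies in disguise? arXiv:2609.09142 (2026).

\bibitem{Stein}
M.~Stein, Oriented trees and paths in digraphs. arXiv:2310.18719.

\end{thebibliography}

\end{document}
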